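\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ok}{k^\circ}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\bT}{\mathbb T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\sfX}{\mathsf X}
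\newcommand{\sfY}{\mathsf Y}
\newcommand{\Tad}{\cT_{\mathrm{ad}}}
\newcommand{\Tan}{\cT_{\mathrm{an}}}
\newcommand{\Top}{{}^{\mathrm R}\cT\mathrm{op}}
\newcommand{\dfSch}{\mathrm{dfSch}}
\newcommand{\dAn}{\mathrm{dAn}_k^{\mathrm{qpcqs}}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\tr}{\mathrm t_0}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator*{\colim}{colim}

\title{The derived Raynaud localization theorem by pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ant\'onio's theorem that quasi-paracompact quasi-separated derived $k$-analytic spaces form a localization of the $\infty$-category of admissible derived formal schemes. Formal models are built by a sequence of pushouts, each of which replaces one homotopy sheaf by a lattice in it. The proof uses no cotangent complex, no theory of square-zero extensions and no formal models of complexes. The higher coherences are handled by the fact that filtered colimits of spaces commute with finite limits.
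\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background material}
Let $k$ be a field, complete for a non-trivial valuation of rank $1$, with valuation ring $\Ok$ and pseudo-uniformizer $t$. An admissible formal $\Ok$-scheme $\sfX$ has a generic fiber $\sfX_\eta$, given locally by $(\Spf R)_\eta=\Sp R[1/t]$. Raynaud's theorem says that passing to the generic fiber amounts to inverting admissible blow-ups. We use it in the following form.

\begin{thmintro}[{Raynaud; see \cite[\S 8.4, Theorem 3 and Lemma 4]{Bos}}]\label{raynaud}
Consider the functor $(-)_\eta$ from quasi-paracompact admissible formal schemes to quasi-paracompact quasi-separated rigid spaces.
\begin{enumerate}
\item It is faithful and inverts admissible blow-ups.
\item Every morphism $\sfX_\eta\to\sfY_\eta$ comes from a morphism $\sfX'\to\sfY$, for some admissible blow-up $\sfX'\to\sfX$.
\item It is essentially surjective.
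\end{enumerate}
\end{thmintro}

Derived $k$-analytic spaces are due to Porta and Yu \cite{PY1}. Ant\'onio \cite{Ant} defined the rigidification $\sfX^\rig$ of a derived formal scheme and extended Theorem \ref{raynaud} to this setting. His result was applied in \cite{AP} to construct derived Hilbert spaces.

\subsection{Main results}
Let $\dAn$ be the $\infty$-category of derived $k$-analytic spaces whose truncation is a quasi-paracompact quasi-separated rigid space. Let $\dfSch$ be the $\infty$-category of derived formal $\Ok$-schemes with quasi-paracompact admissible truncation and coherent homotopy sheaves. An object of $\dfSch$ is \emph{admissible} if these sheaves have no $t$-torsion, and such objects span $\dfSch^\adm$. A morphism $f\colon\sfX\to\sfY$ is \emph{rig-strong} if the maps
\[
(\tr f^\rig)^*\pi_i(\cO^\alg_{\sfY^\rig})\to\pi_i(\cO^\alg_{\sfX^\rig}),\qquad i>0,
\]
are isomorphisms. Our purpose is to reprove the following result.

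\begin{thmintro}[Ant\'onio]\label{main}
Let $\cC$ be either $\dfSch^\adm$ or $\dfSch$. Let $S$ be the saturated class generated by the rig-strong morphisms of $\cC$ whose truncation is an admissible blow-up. Then rigidification induces an equivalence of $\infty$-categories
\[
\cC[S^{-1}]\simeq\dAn .
\]
\end{thmintro}

The only earlier proof we know of is that of \cite{Ant}. It develops an adic cotangent complex, compares it with the analytic one of \cite{PY2}, and lifts Postnikov invariants by means of formal models of almost perfect complexes. These rest on a Verdier quotient theorem, see also \cite{AP}. An argument in nine steps then makes the lifts coherent over a finite diagram.

Here is the argument that replaces all of this. Let $X\in\dAn$, and let $\sfX_0$ be an ordinary formal model of its truncation $X_0$. Pinching $X$ along the specialization map from $X_0$ to $\sfX_0$ gives a derived structure on $\sfX_0$. It would be a formal model of $X$, except that its higher homotopy sheaves are too large: $t$ is invertible on them. We shrink them one at a time. Suppose that $Z$ is correct in degrees $<n$, and let $F$ be its $n$-th homotopy sheaf. For a lattice $M\subseteq F$, or for $M=F$, let $Z_M$ be obtained from $Z$ by killing $M$ and all homotopy in degrees $>n$. Since any $\sfY\in\dfSch$ is almost finitely presented, one finds
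\begin{equation}\label{key}
\colim_{M\text{ lattice}}\Map(Z_M,\sfY)\simeq\Map(Z_F,\sfY).
\end{equation}
Now $Z_F$ itself lies in $\dfSch$. Taking $\sfY=Z_F$ yields a retraction $Z_M\to Z_F$, and pinching $Z$ along it replaces $F$ by $M$. As \eqref{key} passes to finite limits in $\sfY$, a given cone from $Z$ to a finite diagram survives the pinching if $M$ is large enough.

From \cite{Ant} we keep the definitions, the plan of working one degree at a time, and the final reduction to cofiltered comma categories. No result of \cite{Ant} or \cite{AP} is used. In particular, the properties of the rigidification functor that we need are proved again, from a single computation with simplicial resolutions (Lemma \ref{tot}). Several tools are borrowed. Algebras over a theory of power series go back to Dubuc and Kock \cite{DK}. They were used in derived geometry by Carchedi and Roytenberg \cite{CR}, and by Pridham \cite{Pri}, who compared them with structured topoi in the complex and overconvergent settings. The resolutions are Andr\'e's step-by-step resolutions \cite{And}. Resolutions and pushouts of structured topoi appear in \cite[\S\S 2, 5]{DAGIX} and \cite[\S 6]{PY2}. The material of the appendix is classical, cf.\ \cite{BL}.

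\subsection{Notations and conventions}
All $\infty$-topoi and all sheaves are hypercomplete. Derived rings are simplicial commutative rings, and \emph{complete} means derived $t$-complete. Ordinary formal schemes are locally topologically of finite presentation over $\Ok$. Their underlying spaces are locally noetherian, so they are quasi-separated. Such a formal scheme is \emph{quasi-paracompact} if it has a cover by quasi-compact opens, each meeting only finitely many of the others. For rigid spaces, \emph{affine} means affinoid. We put $\fA^m=\Spf\Ok\langle x_1,\dots,x_m\rangle$.

\section{Review on formal and derived analytic geometry}

\subsection{Ordinary formal and rigid geometry}
We use the following standard facts.
\begin{enumerate}
\item[(C1)] A $\Ok$-algebra $R$ which is topologically of finite presentation is a coherent ring. Finitely generated $R$-modules are complete, and those without $t$-torsion are finitely presented \cite[\S 7.3]{Bos}.
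\item[(C2)] Let $U$ be an affine formal scheme or an affinoid, with ring $R$. The ring $R'$ of an affine \'etale $U'\to U$ is flat over $R$. The coherent sheaves on the \'etale site of $U$ are the sheaves $U'\mapsto M\otimes_RR'$ with $M$ finitely presented, and they have no higher cohomology. See \cite[\S 3.2]{dJvdP} for affinoids; the formal case reduces modulo powers of $t$ to that of schemes.
\end{enumerate}
Call an abelian \'etale sheaf \emph{acyclic} if it has no higher cohomology on any affine \'etale $U$. If a sheaf of derived rings $E$ has acyclic homotopy sheaves, then
\begin{equation}\label{acyclic}
\pi_i(E(U))\cong(\pi_iE)(U)\qquad\text{for $U$ affine \'etale}
\end{equation}
(cf.\ \cite[Theorem 3.1]{PY3}). Indeed, this holds for $\tau_{\le n}E$ by induction on $n$. It follows that $\lim_n\tau_{\le n}E$ has homotopy presheaves $\pi_iE$, and so equals $E$ by hypercompleteness. Applying \eqref{acyclic} to a sheafification, we see that a presheaf on the affine \'etale site is a sheaf as soon as its homotopy presheaves are acyclic sheaves.

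\subsection{Structured spaces}
Let $\Tad$ be the category of smooth affine formal $\Ok$-schemes and $\Tan$ that of smooth rigid spaces. With their \'etale maps and \'etale covers they are pregeometries in the sense of \cite{DAGV}. Let $\cT$ be either one.

A \emph{$\cT$-structure} on an $\infty$-topos $\cX$ is a functor $\cO\colon\cT\to\cX$ which preserves finite products and pullbacks along \'etale maps, and sends covers to effective epimorphisms. A transformation $\cO'\to\cO$ of functors is \emph{local} if $\cO'(V')\simeq\cO'(V)\times_{\cO(V)}\cO(V')$ for every \'etale map $V'\to V$. Pairs $Z=(\cX,\cO_Z)$ form an $\infty$-category $\Top(\cT)$. A morphism $Z\to Z'$ is a geometric morphism $f$ together with a local map $f^{-1}\cO_{Z'}\to\cO_Z$. The value of $\cO_Z$ on the affine line ($\fA^1$, resp.\ $\mathbf A^1_k$) is a sheaf of derived rings $\cO_Z^\alg$. We write $\Gamma(Z)$ for its global sections and $\pi_i(Z)$ for its homotopy sheaves. An ordinary formal scheme or rigid space is regarded as its \'etale $\infty$-topos, with the structure $V\mapsto\Hom(-,V)$.

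We need the following from the general theory.
\begin{enumerate}
\item[(S1)] For $V\in\cT$, the space $\Map(Z,V)$ is the space of global sections of $\cO_Z(V)$. For any $Z'$, the presheaf $U\mapsto\Map(Z|_U,Z')$ is a sheaf \cite[\S\S 3.5, 2.3]{DAGV}.
\item[(S2)] The $\infty$-category of $\cT$-structures on $\cX$ and local maps has sifted colimits, computed objectwise \cite[Proposition 3.3.1]{DAGV}.
\item[(S3)] A closed immersion $X_0\to V$ of ordinary formal schemes or rigid spaces induces a closed immersion of \'etale $\infty$-topoi. Thus geometric morphisms to $X_0$ are the same as geometric morphisms to $V$ under which $V\setminus X_0$ has empty preimage \cite[\S 3.1.4]{SAG}, \cite[Proposition 3.5]{PY1}.
\item[(S4)] Quasi-paracompact quasi-separated rigid spaces embed fully faithfully in $\Top(\Tan)$. For every $\Tan$-structure $\cO$, the map $\cO\to\tau_{\le0}\cO$ is a local map of structures \cite[Theorems 1.2 and 3.23]{PY1}.
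\end{enumerate}

\begin{lemma}\label{local}
Let $\cO$ be a $\cT$-structure, $\cO'$ a functor preserving finite products, and $\alpha\colon\cO'\to\cO$ a local map.
\begin{enumerate}
\item The functor $\cO'$ is a $\cT$-structure. A map to $\cO'$ is local if and only if its composite with $\alpha$ is.
\item If $\alpha^\alg$ is an equivalence, or has connected fibers, then the same holds for $\alpha_V$ for every $V\in\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by pasting pullback squares, since effective epimorphisms are stable under base change. For (2), cover $V$ by objects \'etale over affine spaces. Then $\alpha_V$ is, locally on its target, a base change of a power of $\alpha^\alg$.
\end{proof}

\begin{definition}\label{def}
A \emph{thickening} of an ordinary formal scheme or rigid space $X_0$ is a morphism $X_0\to Z$ which is an equivalence on $\infty$-topoi and an isomorphism on $\pi_0$. We write $X_0=\tr Z$. The full subcategory $\dfSch\subseteq\Top(\Tad)$ consists of the thickenings $\sfX$ of quasi-paracompact admissible formal schemes for which every $\pi_i(\sfX)$ is coherent.
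\end{definition}

Remark \ref{spf} compares this with the definition by formal spectra. By Lemma \ref{local}, a thickening satisfies $\cO_{X_0}=\tau_{\le0}\cO_Z$. Hence a morphism to $Z$ from an object with discrete structure sheaf factors uniquely through $X_0$. By (S4), the objects of $\dAn$ are the thickenings of quasi-paracompact quasi-separated rigid spaces with coherent homotopy sheaves.

\begin{lemma}[Pinching]\label{pinch}
Let $T\to T'$ be a morphism of $\Top(\cT)$ which is the identity on $\infty$-topoi, and let $p\colon T\to Z=(\cX,\cO_Z)$ be any morphism. Then the pushout $T'\sqcup_TZ$ exists and equals $(\cX,\cO)$, where
\[
\cO=p_*\cO_{T'}\times_{p_*\cO_T}\cO_Z .
\]
\end{lemma}

\begin{proof}
Since $p_*$ preserves limits, $\cO$ preserves finite products and $\cO\to\cO_Z$ is local. So $\cO$ is a structure. Let $g$ be a geometric morphism from $\cX$ to the $\infty$-topos of some $Y\in\Top(\cT)$. By adjunction, a map $g^{-1}\cO_Y\to\cO$ is a pair of maps $g^{-1}\cO_Y\to\cO_Z$ and $p^{-1}g^{-1}\cO_Y\to\cO_{T'}$ together with a homotopy between the induced maps to $\cO_T$. By Lemma \ref{local}(1), it is local if and only if both members of the pair are.
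\end{proof}

\section{Derived $\Ok$-adic geometry}

\subsection{Algebras over restricted power series}
Let $\bT\subseteq\Tad$ be the full subcategory spanned by the $\fA^m$. A \emph{$\bT$-algebra} is a functor from $\bT$ to spaces which preserves finite products. For example, $\Gamma(Z)$ is a $\bT$-algebra for every $Z\in\Top(\Tad)$. The free $\bT$-algebra of rank $m$ is $\Ok\langle x_1,\dots,x_m\rangle$. Limits and sifted colimits are computed on underlying derived rings.

Every $\bT$-algebra, and every presheaf of $\bT$-algebras on a small category, can be represented by a simplicial object in set-valued ones \cite[5.5.9.2, 4.2.4.4]{HTT}. The quotient of a set-valued $\bT$-algebra by any ideal is again a $\bT$-algebra, because $f(x)-f(y)$ lies in the ideal $(x_i-y_i)_i$ of $\Ok\langle x,y\rangle$ for each $f\in\Ok\langle x\rangle$.

We call a $\bT$-algebra $A$ \emph{coherent} if $\pi_0A$ is the quotient of a free $\bT$-algebra of finite rank by a finitely generated ideal, and each $\pi_iA$ is a finitely presented $\pi_0A$-module.

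\begin{lemma}\label{res}
Let $A$ be a coherent $\bT$-algebra.
\begin{enumerate}
\item We have $A\simeq|P_\bullet|$ for a simplicial $\bT$-algebra $P_\bullet$ whose terms are free of finite rank.
\item For each $n$, the functor $\Map_\bT(A,-)$ preserves filtered colimits of $n$-truncated $\bT$-algebras.
\item If $B$ and $C$ are coherent $\bT$-algebras under $A$, their pushout is the completion of $B\otimes^{\mathrm L}_AC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a simplicial ring $P_\bullet$, consider the ideals $N_n=\bigcap_{i>0}\ker d_i$ and $C_n=\bigcap_{i\ge0}\ker d_i$ of $P_n$, with $C_0=P_0$. Then
\begin{equation}\label{moore}
\pi_nP_\bullet=C_n/d_0N_{n+1}.
\end{equation}
If the terms are free of finite rank, these ideals are finitely generated by (C1). So $\pi_nP_\bullet$ is finitely presented over $\pi_0P_\bullet$, and hence over $P_0$.

Start with a constant free algebra $P^{(0)}\to A$ of finite rank which presents $\pi_0A$. Suppose that $P^{(n)}\to A$ is termwise free of finite rank, bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. The kernel on $\pi_n$ is finitely generated, as $P_0$ is a coherent ring. Attach finitely many free $(n+1)$-cells, so as to kill this kernel and to hit generators of $\pi_{n+1}A$. This adds finitely many variables in each degree $>n$, and none in degrees $\le n$. It gives $P^{(n+1)}$, and we take the union over $n$.

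(2) We have $\Map_\bT(A,B)=\lim_{[q]\in\Delta}B^{m_q}$, where $m_q$ is the rank of $P_q$. For $n$-truncated $B$ this limit agrees with the partial totalization $\mathrm{Tot}_{n+1}$, which is a finite limit.

(3) A geometric realization of complete connective modules is complete, since completeness is detected on homotopy groups and each of these depends on a finite skeleton. A finite coproduct of free algebras of finite rank is complete and agrees with the tensor product modulo $t$. By (1) the same holds for finite coproducts of coherent algebras. It then holds for the pushout, which is the realization of the bar construction $B\sqcup A^{\sqcup\bullet}\sqcup C$.
\end{proof}

\subsection{Affine derived formal schemes}
The next lemma serves both pregeometries.

\begin{lemma}\label{tot}
Let $P_\bullet$ be a resolution as in Lemma \ref{res}(1), or the result of inverting $t$ in one. Let $V^n$ and $X_0$ be the formal spectra, respectively the affinoid spaces, of $P_n$ and $\pi_0P_\bullet$. Then $L=\lim_\Delta V^\bullet$ exists in $\Top(\cT)$. It is a thickening of $X_0$ with coherent homotopy sheaves, and $|P_\bullet|\simeq\Gamma(L)$.
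\end{lemma}

\begin{proof}
Let $\cX$ be the $\infty$-topos of $X_0$ and $i_n\colon X_0\to V^n$ the closed immersions. Consider a cone $T\to V^\bullet$. Every $g\in\ker(P_n\to\pi_0P_\bullet)$ maps to $0$ in $\pi_0\Gamma(T)$. Hence an open of $V^n$ on which $g$ is invertible has empty preimage in $T$. Such opens cover $V^n\setminus X_0$. By (S3), the cone factors uniquely through $(\cX,i_\bullet^{-1}\cO_{V^\bullet})$. By (S2), the limit therefore exists and is
\[
L=\bigl(\cX,\ |i_\bullet^{-1}\cO_{V^\bullet}|\bigr).
\]

Let $Q_\bullet$ be the stalk of $i_\bullet^{-1}\cO^\alg_{V^\bullet}$ at a point $x$ of $\cX$. Then $Q_n$ is flat over $P_n$ by (C2). Each face map $d_i$ of $P_\bullet$ is surjective, so it defines a closed immersion. The corresponding face map of $Q_\bullet$ is thus surjective with kernel $\ker(d_i)Q_n$. Flat extension of ideals commutes with finite intersections, so \eqref{moore} gives
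\[
\pi_nQ_\bullet=C_nQ_n/(d_0N_{n+1})Q_n=\pi_nP_\bullet\otimes_{P_n}Q_n=\pi_nP_\bullet\otimes_{\pi_0P_\bullet}\cO^\alg_{X_0,x}.
\]
As $\cX$ has enough points, $\pi_n(L)$ is the coherent sheaf attached to $\pi_nP_\bullet$. The last assertion follows from \eqref{acyclic}.
\end{proof}

\begin{proposition}\label{affine}
Let $\sfY\in\dfSch$ have affine truncation. Then $\Gamma(\sfY)$ is coherent, and $\sfY\simeq\lim_\Delta\Spf P_\bullet$ for any resolution $P_\bullet$ of it as in Lemma \ref{res}(1). For every $Z\in\Top(\Tad)$ we have
\[
\Map(Z,\sfY)\simeq\Map_\bT(\Gamma(\sfY),\Gamma(Z)).
\]
\end{proposition}

\begin{proof}
Coherence follows from \eqref{acyclic}. By (S1), $\Map(Z,\Spf P_n)\simeq\Map_\bT(P_n,\Gamma(Z))$. The resolution thus defines a morphism $\sfY\to L=\lim_\Delta\Spf P_\bullet$. By Lemma \ref{tot}, this is a morphism between thickenings of the same closed formal subscheme of $\Spf P_0$, and it is an equivalence on global sections. The homotopy sheaves being coherent, it is an isomorphism on them. So it is an equivalence by Lemma \ref{local}(2). The formula follows by taking the limit over $\Delta$.
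\end{proof}

\begin{corollary}\label{ff}
For ordinary admissible formal schemes, $\Hom(\sfX_0,\sfY_0)\simeq\Map(\sfX_0,\sfY_0)$.
\end{corollary}

\begin{proof}
For affine $\sfY_0$ this is the proposition. In general, both sides are Zariski sheaves on $\sfX_0$. Since the opens of an \'etale topos are the Zariski opens, each of these sheaves is the union of the subsheaves of maps which land in a given affine open of $\sfY_0$.
\end{proof}

\begin{remark}\label{spf}
In \cite{Ant}, derived formal schemes are described by local charts $\Spf A$. Here $A$ is a complete derived ring, $\pi_0A$ is admissible, and each $\pi_iA$ is finitely presented over it. The structure of $\Spf A$ sends $\Spf R\in\Tad$ to the sheaf $B\mapsto\Map_{\Ok}(R,B)$ on completed \'etale $A$-algebras. This is a thickening of $\Spf\pi_0A$ whose homotopy sheaves are attached to the $\pi_iA$, so it lies in $\dfSch$.

Conversely, let $\sfY$ be as in Proposition \ref{affine} and put $A=\Gamma(\sfY)$. As $A$ is complete, the natural map $A(\fA^m)\to\Map_{\Ok}(\Ok\langle x_1,\dots,x_m\rangle,A)$ is an equivalence, both sides being $A^m$. So $\sfY$ and $\Spf A$ have the same $\bT$-algebra of global sections, and $\sfY\simeq\Spf A$ by the proposition. The two definitions therefore agree.
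\end{remark}

For a sheaf of $\bT$-algebras $E$ and $V\in\Tad$, let $\widetilde E(V)$ be the sheaf $U\mapsto\Map_\bT(\Gamma(V),E(U))$. Then $\widetilde E|_\bT=E$. By (S1) and Proposition \ref{affine}, applied to $\sfY=V$, every $\Tad$-structure $\cO$ is recovered in this way from $\cO|_\bT$.

\begin{lemma}\label{extend}
Let $\sfX_0$ be an ordinary admissible formal scheme. Let $E\to\cO_{\sfX_0}|_\bT$ be a map of sheaves of $\bT$-algebras which identifies $\pi_0(E(U))$ with $\Gamma(U)$ for every affine \'etale $U$. Then $\widetilde E$ is the structure sheaf of a thickening of $\sfX_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{res}(3), $\widetilde E$ preserves finite products. By Lemma \ref{local}(1), it remains to see that $\widetilde E\to\cO_{\sfX_0}$ is local. Let $\Spf R'\to\Spf R$ be an \'etale map in $\Tad$. Then $R'$ is the completion of an \'etale $R$-algebra $R''=R[y_1,\dots,y_m]/(g_1,\dots,g_m)$ with invertible Jacobian \cite[Tags 04D1, 00U9]{Stacks}. This quotient is also the derived quotient. So Lemma \ref{res}(3) shows that $R'$ is the pushout of $\bT$-algebras
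\[
R\sqcup\Ok\langle y\rangle\xleftarrow{\ z\mapsto g\ }\Ok\langle z\rangle\xrightarrow{\ z\mapsto0\ }\Ok .
\]
For a $\bT$-algebra $B$, each fiber of $\Map_\bT(R',B)\to\Map_\bT(R,B)$ is therefore the fiber at $0$ of $g\colon B^m\to B^m$. This is the space of maps of derived $R$-algebras $R''\to B$. Since $R''$ is \'etale over $R$, it does not change when $B$ is replaced by $\pi_0B$. Now take $B=E(U)$.
\end{proof}

\section{Derived rigidification functor}

\subsection{Computation of the rigidification}
Composition with $(-)_\eta\colon\Tad\to\Tan$ defines a functor $(-)^+\colon\Top(\Tan)\to\Top(\Tad)$. By definition, the \emph{rigidification} is its right adjoint, which exists by \cite[Theorem 2.1.1]{DAGV} and \cite[Lemma 2.8]{PY1}. Thus
\[
\Map(X,\sfY^\rig)\simeq\Map(X^+,\sfY).
\]
Let $\sfY_0$ be an ordinary admissible formal scheme with generic fiber $Y_0$. The functor $U\mapsto U_\eta$ defines a morphism of \'etale sites \cite[\S 3.5]{Hub}. Together with the maps $\Hom(U,V)\to\Hom(U_\eta,V_\eta)$, it gives the \emph{specialization} $\spe\colon Y_0^+\to\sfY_0$, which is natural in $\sfY_0$. The map of structures is local because $(-)_\eta$ preserves \'etale pullbacks.

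\begin{proposition}\label{rig}
Let $\sfY\in\dfSch$ and $Y_0=(\tr\sfY)_\eta$. The morphism $Y_0\to\sfY^\rig$ induced by $\spe$ is a thickening, and $\sfY^\rig\in\dAn$. For every affine open $U\subseteq\tr\sfY$ we have
\[
\Gamma(\sfY|_U)[1/t]\simeq\Gamma(\sfY^\rig|_{U_\eta}).
\]
\end{proposition}

\begin{proof}
By adjunction, $(\sfY|_U)^\rig$ is the restriction of $\sfY^\rig$ to the preimage of $U$. So we may assume that $\tr\sfY$ is affine, and write $\sfY=\lim_\Delta\Spf P_\bullet$. By (S1), $V^\rig=V_\eta$ for $V\in\Tad$. Right adjoints preserve limits, so $\sfY^\rig=\lim_\Delta\Sp P_\bullet[1/t]$. We conclude by Lemma \ref{tot}.
\end{proof}

\subsection{Replacing a homotopy sheaf by a lattice}\label{sec:step}
Fix $X\in\dAn$ with truncation $X_0$. Fix also a quasi-paracompact admissible formal scheme $\sfX_0$ with generic fiber $X_0$. For $i\ge1$ put $F_i=\spe_*\pi_i(X)$. These sheaves are acyclic, by (C2) and the Leray spectral sequence.

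A \emph{lattice} in $F_i$ over an open $W\subseteq\sfX_0$ is a coherent submodule $M\subseteq F_i|_W$ with $M[1/t]=F_i|_W$. We say that a thickening $Z$ of $\sfX_0$ has \emph{level $n$} if $\pi_i(Z)$ is identified with a lattice in $F_i$ for $1\le i\le n$, and with $F_i$ for $i>n$. Formula \eqref{acyclic} applies to such thickenings.

For the rest of this subsection, let $n\ge1$ and let $Z$ have level $n-1$. Put $F=F_n$, and let $\Lambda(W)$ be the poset of lattices in $F$ over $W$. By Lemma \ref{lattice} these posets are directed, and the restriction maps between them are surjective, hence cofinal.

\begin{construction}\label{quot}
This is a variant of the Moore--Postnikov construction. Represent $U\mapsto\Gamma(Z|_U)$ by a presheaf $E$ of simplicial $\bT$-algebras on the affine \'etale site. Let $M$ be either a lattice over $W$ or $F|_W$. For $U$ over $W$, let $I_M(U)$ consist, in degree $q$, of those $a\in E(U)_q$ such that:
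\begin{enumerate}[(i)]
\item $\theta^*a=0$ for every $\theta\colon[n-1]\to[q]$;
\item for every $\theta\colon[n]\to[q]$, the class of the cycle $\theta^*a$ in $\pi_nE(U)=F(U)$ lies in $M(U)$.
\end{enumerate}
This is a simplicial ideal, because $E(U)_n$ acts on $\pi_nE(U)$ through $\pi_0E(U)$. Its normalized complex is zero in degrees $<n$, consists of the cycles with class in $M(U)$ in degree $n$, and equals that of $E(U)$ in degrees $>n$. So $E_M=E/I_M$ is a presheaf of $\bT$-algebras, and the homotopy presheaves are as follows:
\[
\begin{array}{c|ccc}
 & i<n & i=n & i>n\\ \hline
\pi_iI_M & 0 & M & F_i\\
\pi_iE_M & \pi_i(Z) & F/M & 0
\end{array}
\]
They are acyclic sheaves, so $E_M$ is a sheaf. By Lemma \ref{extend} it defines a thickening $Z_M$ of $W$. The construction commutes with shrinking $W$. For $M\subseteq M'$ we obtain morphisms of thickenings
\[
Z_F|_W\to Z_{M'}\to Z_M\to Z|_W .
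\]
The table shows that $Z_F$ belongs to $\dfSch$.
\end{construction}

\begin{proposition}\label{compact}
For every $\sfY\in\dfSch$, restriction gives an equivalence
\[
\colim_{M\in\Lambda(\sfX_0)}\Map(Z_M,\sfY)\simeq\Map(Z_F,\sfY).
\]
\end{proposition}

\begin{proof}
It suffices to compare the fibers over each $f\in\Map(\sfX_0,\sfY)$. Let $H_M(W)$ be the space of extensions of $f|_W$ to $Z_M|_W$. It is a sheaf in $W$ by (S1). Call an open $W$ \emph{good} if
\[
\colim_{M\in\Lambda(W)}H_M(W)\simeq H_F(W).
\]
Call $W$ \emph{small} if it is affine and $f$ maps it into an affine open $W'$ of $\tr\sfY$.

(a) \emph{Small opens are good.} By Proposition \ref{affine}, $H_M(W)$ is the space of lifts of $\Gamma(\sfY|_{W'})\to\Gamma(W)$ to $E_M(W)$. The algebras $E_M(W)$ are $n$-truncated. Their colimit is $E_F(W)$, because $F(W)$ is the union of the $M(W)$. So Lemma \ref{res}(2) applies.

(b) \emph{If $W_1$, $W_2$ and $W_1\cap W_2$ are good, then so is $W_1\cup W_2$.} By cofinality, all four colimits may be taken over $\Lambda(W_1\cup W_2)$. Filtered colimits commute with fiber products.

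(c) \emph{A disjoint union $W$ of good opens $W_j$ is good.} We have $\Lambda(W)=\prod_j\Lambda(W_j)$, and
\[
\colim_{(M_j)\in\prod_j\Lambda(W_j)}\ \prod_jH_{M_j}(W_j)\simeq\prod_j\ \colim_{M_j\in\Lambda(W_j)}H_{M_j}(W_j).
\]
Indeed, this distributive law holds for directed systems of sets. It thus holds for directed systems of Kan complexes, whose products and colimits are homotopy invariant.

An open subset of a small open is a finite union of small opens whose intersections are small. It is good by (a), (b) and induction on the number of terms. A second induction, using (b), shows that every quasi-compact open is good. By Lemma \ref{cover}, (c) and (b), $\sfX_0$ is good.
\end{proof}

Let $K$ be a finite simplicial set and $D\colon K\to\dfSch$ a diagram. For $T\in\Top(\Tad)$, write $h(T)=\lim_{x\in K}\Map(T,D_x)$ for the space of cones from $T$ to $D$.

\begin{proposition}\label{step}
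Let $c\in h(Z)$. There is a morphism of thickenings $Z\to Z'$, with $Z'$ of level $n$, which induces the evident inclusions on homotopy sheaves and along which $c$ extends.
\end{proposition}

\begin{proof}
Apply Proposition \ref{compact} to $\sfY=Z_F$. We find a lattice $M$ and a retraction $r\colon Z_M\to Z_F$ of $Z_F\to Z_M$. The cones $c|_{Z_M}$ and $r^*(c|_{Z_F})$ have the same restriction to $Z_F$. Since filtered colimits commute with finite limits, Proposition \ref{compact} also gives $\colim_Mh(Z_M)\simeq h(Z_F)$. After enlarging $M$ and restricting $r$, we may therefore assume that the two cones are homotopic. Then $c$ extends to the pushout along $r$,
\[
Z'=Z\sqcup_{Z_M}Z_F,
\]
which exists by Lemma \ref{pinch}.

The sheaf of rings of $Z'$ is $E'=E\times_{E_M}E_F$. It sits in a fiber sequence $I_M\to E'\to E_F$, which maps to the fiber sequence $I_M\to E\to E_M$. For $i\ge n$ we get $\pi_iE'=\pi_iI_M$, which is $M$ for $i=n$ and $F_i$ for $i>n$. For $i<n$ the map $\pi_iE'\to\pi_iE$ is identified with $r^*\colon\pi_iE_F\to\pi_iE_M$. This is bijective because $r$ is a retraction.
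\end{proof}

\subsection{Main results}
The following statement constructs formal models for objects, morphisms and higher homotopies at once.

\begin{theorem}\label{models}
Let $X$ and $\sfX_0$ be as in \S\ref{sec:step}. Let $D\colon K\to\dfSch$ be a finite diagram, possibly empty, and let $c$ be a cone from $X$ to $D^\rig$. Suppose that for each vertex $x$ of $K$, the morphism $\tr c_x$ is the generic fiber of a morphism $\sfX_0\to\tr D_x$. Then there are a thickening $\sfX\in\dfSch^\adm$ of $\sfX_0$, an equivalence $X\simeq\sfX^\rig$ under $X_0$, and a cone from $\sfX$ to $D$ whose rigidification is $c$.
\end{theorem}

\begin{proof}
Use Lemma \ref{pinch} to form the pushout along $\spe$,
\[
Z_0=X^+\sqcup_{X_0^+}\sfX_0 .
\]
The unit disk is open in $\mathbf A^1_k$ and $\cO_X\to\cO_{X_0}$ is local, so $\cO^\alg_{X^+}=\cO_X^\alg\times_{\cO^\alg_{X_0}}\cO^\alg_{X_0^+}$. For $U$ affine \'etale over $\sfX_0$, this gives
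\[
\Gamma(Z_0|_U)=\Gamma(X|_{U_\eta})\times_{\Gamma(U_\eta)}\Gamma(U).
\]
By \eqref{acyclic} for $X$, it follows that $Z_0$ is a thickening of $\sfX_0$ of level $0$.

For $\sfY\in\dfSch$, the map $\Map(Z_0,\sfY)\to\Map(X^+,\sfY)$ is a base change of $\Map(\sfX_0,\sfY)\to\Map(X_0,\sfY^\rig)$. By Corollary \ref{ff}, Proposition \ref{rig} and (S4), the latter is the map of sets
\[
\Hom(\sfX_0,\tr\sfY)\to\Hom(X_0,(\tr\sfY)_\eta),
\]
which is injective by Theorem \ref{raynaud}(1). Thus $\Map(Z_0,D_x)$ is a union of components of $\Map(X,D_x^\rig)$. It contains $c_x$ by hypothesis. Hence the whole cone $c$ lifts to $h(Z_0)$.

Proposition \ref{step} now gives a sequence $Z_0\to Z_1\to Z_2\to\cdots$, with $Z_n$ of level $n$, and compatible extensions of $c$. Put $\cO_\sfX=\lim_n\cO_{Z_n}$. This functor preserves finite products and is local over $\cO_{\sfX_0}$. By Lemma \ref{local}(1), it defines an object $\sfX$ which is the colimit of the $Z_n$. So $c$ extends to $\sfX$. For $U$ affine \'etale, the tower $(\pi_i\Gamma(Z_n|_U))_n$ is constant from $n=i$ on. Therefore $\sfX$ is a thickening of $\sfX_0$, and $\pi_i(\sfX)$ is a lattice in $F_i$ for each $i\geq1$. In particular $\sfX\in\dfSch^\adm$.

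Finally, the composite $X^+\to Z_0\to\sfX$ is adjoint to a morphism $X\to\sfX^\rig$ of thickenings of $X_0$. Let $U\subseteq\sfX_0$ be an affine open. By Proposition \ref{rig}, the induced map on sections of $\pi_i$ over $U_\eta$ is $\pi_i(\sfX)(U)[1/t]\to F_i(U)$, which is bijective. The homotopy sheaves of both sides are coherent, so $X\simeq\sfX^\rig$ by Lemma \ref{local}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\cD=\dAn$ and let $\rho\colon\cC\to\cD$ be the rigidification. Let $S_0$ be the given class of generators of $S$, and $S_1$ the class of all morphisms inverted by $\rho$. By Proposition \ref{rig} and Lemma \ref{local}(2), a morphism whose truncation is an admissible blow-up is rig-strong if and only if it lies in $S_1$. So $S_0\subseteq S\subseteq S_1$.

\emph{Step 1: $\rho$ is a localization at $S_1$.} For $X\in\cD$, put $\cC_X=\cC\times_\cD\cD_{X/}$. Let $\cM_X\subseteq\cC_X$ be the full subcategory on which $X\to\sfX^\rig$ is an equivalence. Given a finite diagram in $\cC_X$, choose an ordinary formal model of $\tr X$ and blow it up once for each vertex, as in Theorem \ref{raynaud}. The hypothesis of Theorem \ref{models} then holds. So every finite diagram $K\to\cC_X$ extends to $K^\lhd$, with cone point in $\cM_X$.

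It follows that $\cM_X$ is cofiltered. Applying the same statement to diagrams indexed by $K^\rhd$, we see that $(\cM_X)_{/y}$ is cofiltered for every $y\in\cC_X$. All these $\infty$-categories are therefore weakly contractible. By \cite[4.1.3.1]{HTT}, limits over $\cC_X$ can be computed over $\cM_X$.

Let $G\colon\cC\to\cE$ invert $S_1$. It inverts every morphism of the weakly contractible $\infty$-category $\cM_X$. So $\lim_{\cC_X}G$ exists, and projects by an equivalence to $G(\sfX)$ for every $\sfX\in\cM_X$. In other words, the right Kan extension $\rho_*G$ exists and the counit $\rho^*\rho_*G\to G$ is an equivalence. Since $\rho$ is essentially surjective, $\rho^*$ is conservative, so the unit is an equivalence too. Hence $\rho^*$ identifies $\Fun(\cD,\cE)$ with the $\infty$-category of functors inverting $S_1$.

\emph{Step 2: a functor $G$ which inverts $S_0$ inverts $S_1$.} Let $f\colon\sfX\to\sfY$ lie in $S_1$. Apply Theorem \ref{raynaud} to the inverse of $(\tr f)_\eta$. We obtain $g_0\colon\sfY'_0\to\tr\sfX$ such that $\tr f\circ g_0$ is an admissible blow-up. Through $g_0$, the formal scheme $\sfY_0'$ is a model of $\tr\sfX^\rig$. Apply Theorem \ref{models} to this model and to the identity of $\sfX^\rig$. We get $g\colon\sfY'\to\sfX$ in $S_1$, and $\tr g=g_0$ by faithfulness of $(-)_\eta$. Thus $fg\in S_0$. The same argument, applied to $g$, gives $g'$ with $gg'\in S_0$. Then $G(g)$ has a left and a right inverse. So $G(g)$ is an equivalence, and hence so is $G(f)$.
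\end{proof}

\appendix

\section{Two lemmas on ordinary formal schemes}

\subsection{Extension of lattices}
Let $\sfX_0$ be an admissible formal scheme and $F=\spe_*G$, where $G$ is a coherent sheaf on its generic fiber. Let $\Lambda(W)$ be the poset of lattices in $F$ over an open $W$.

\begin{lemma}\label{lattice}
For opens $W'\subseteq W$, the restriction $\Lambda(W)\to\Lambda(W')$ is surjective. The poset $\Lambda(W)$ is non-empty and directed. If $W$ is affine, $F(W)$ is the union of the $M(W)$ for $M\in\Lambda(W)$.
\end{lemma}

\begin{proof}
Suppose first that $W=\Spf R$. By (C1) and (C2), lattices over $W$ correspond to finitely generated $R$-submodules which span the finite $R[1/t]$-module $F(W)$. This gives the last assertion, and a lattice $N$ over $W$. Let $M\in\Lambda(W')$. As $W'$ is quasi-compact, we have $t^aN\subseteq M\subseteq t^{-a}N$ over $W'$ for some $a\ge1$. On the scheme $\operatorname{Spec}R/t^{2a}$, the sheaf $M/t^aN$ extends to a quasi-coherent submodule of finite type of $t^{-a}N/t^aN$ \cite[Tag 01PF]{Stacks}. Its preimage in $t^{-a}N$ is a lattice extending $M$.

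Now let $W$ be arbitrary. Lattices glue, so by Zorn's lemma $M$ has a maximal extension to an open of $W$. By the affine case, this open contains every affine open of $W$. This proves surjectivity, and $W'=\emptyset$ shows that $\Lambda(W)$ is non-empty. Finally, the sum of two lattices is a lattice.
\end{proof}

\subsection{Quasi-paracompact covers}
The last lemma is the familiar splitting of a paracompact space into even and odd shells.

\begin{lemma}\label{cover}
A quasi-paracompact formal scheme is the union of two opens $W_1$ and $W_2$ such that each of $W_1$, $W_2$ and $W_1\cap W_2$ is a disjoint union of quasi-compact opens.
\end{lemma}

\begin{proof}
Choose a cover by quasi-compact opens, each meeting finitely many others. Form the graph whose vertices are these opens, two of them being adjacent if they meet. We may treat its connected components separately, so assume that it is connected and fix a vertex. Let $U_r$ be the union of the opens at distance $r$ from that vertex. Then $U_r$ is quasi-compact, and $U_r\cap U_s=\emptyset$ if $|r-s|\ge2$. Let $W_1$ be the union of the $U_r$ with $r$ odd, and $W_2$ the union of those with $r$ even. Their intersection is the disjoint union of the quasi-compact opens $U_r\cap U_{r+1}$.
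\end{proof}

\end{document}
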